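# Spin excitations of ferromagnetic spin-1 bosons in an optical lattice at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin excitations of the ferromagnetic spin-1 Bose-Hubbard model without a mean-field approximation or a small parameter. At every nonzero hopping, repulsion and filling, and in every dimension, we show that the Hamiltonian is bounded below by a Heisenberg ferromagnet whose couplings depend on the atomic positions and are rarely small. We use this to prove that the spin gap of $N$ atoms on a lattice of side $L$ is of order $1/L^2$. More generally, lowering the total spin by at least $M$ costs an energy of order $M/L^2$ for all $M\le\min(L^2,N/8)$. In the thermodynamic limit, we prove that the long-wavelength magnon spectral weight lies at frequencies of order $k^2$. All constants are uniform across the superfluid-Mott boundary. We also show that the quadrupolar spectral weight does not collapse to zero frequency at this boundary, in contrast to the softening reported in Gutzwiller theory.

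## I. Introduction

Spinor gases in optical lattices allow magnetism to be followed continuously from a weakly interacting superfluid to a Mott insulator. For ferromagnetic spin-1 atoms such as $^{87}$Rb, the two ends of this evolution are well understood. In the condensate, Bogoliubov theory gives a magnon with the free-particle dispersion and a gapped quadrupolar mode [1], and the magnon has been measured interferometrically [2]. Deep in the insulator, super-exchange produces a spin model [3] with much heavier magnons.

Natu, Pixley and Das Sarma [4] studied the region in between with time-dependent Gutzwiller theory. They found that the quadrupolar gap closes at the transition, and that the method misses the magnon of the insulator. They recovered this mode with Schwinger bosons, obtaining $\omega_k\simeq k^2/2m^*$ with $m^*\sim U_0/t^2$. As they stress, this calculation does not apply near the phase boundary.

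At general coupling, the ground state is known to be fully polarized [5], and a variational argument bounds the magnon energy from above [6,7]. The lower bound of Kunimi and Saito [7] is zero, and they list its improvement as an open problem. The dispersion has been computed in one dimension for the continuum gas [8] and at strong lattice coupling [9]. The related impurity problem has been treated across the transition approximately and numerically [10]. For spinless bosons, the Gutzwiller ground-state energy has been proved exact at infinite coordination number [11].

The closest rigorous lower bounds that we know of concern other models. Correggi, Giuliani and Seiringer [12] showed that in the Heisenberg ferromagnet a spin deficit $M$ costs at least a constant times $M/L^2$. Tasaki [13] bounded the spin-wave energy of fermionic Hubbard models with nearly flat bands. The first setting has an explicit ground state and the second has a small parameter. The Bose-Hubbard model near its critical line has neither.

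In this paper we prove lower bounds of the correct order throughout the ferromagnetic phase diagram. The key step is an estimate, uniform in the particle number, on how much the unknown ground-state wave function can change when one atom is displaced. We combine it with standard ideas: exponential weights in the manner of Agmon [14], comparison of quadratic forms along paths [15], and Poincaré inequalities under moment conditions on the couplings [16].

In Sec. II we introduce the model and derive the estimates on the wave function. In Sec. III we construct the exchange couplings. The spin gap is treated in Sec. IV and the spectral functions in Sec. V. We discuss experiments in Sec. VI and conclude in Sec. VII. The results are Theorems 1–3, whose statements need only the definitions that open Sec. II.

## II. Ground-state representation: Statics

We place $N=\rho V$ spin-1 bosons on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, where $V=L^d$ and $d\ge1$. Up to a constant, the Hamiltonian of Ref. [4] is

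$$
H=t\sum_{\langle xy\rangle,m}(a_{xm}-a_{ym})^\dagger(a_{xm}-a_{ym})+\frac{U_0}{2}\sum_x n_x(n_x-1)+\frac{U_2}{2}\sum_x(\mathbf S_x^2-2n_x). \tag{1}
$$

We assume $t>0$, $U_2<0$ and $U\equiv U_0+U_2>0$.

Fix any compact subset of $(0,\infty)^3$ containing $(U/t,|U_2|/t,\rho)$. Throughout, $c$, $C$ and $L_0$ denote positive constants that depend only on this set and on $d$, and we take $L\ge L_0$. Subscripts indicate further dependences. The set may contain points on both sides of the phase boundary. Except in the theorems we put $t=1$. Lattice distances are measured in the maximum norm.

In first quantization, a state assigns a spin vector $\Phi(X)\in(\mathbb C^3)^{\otimes N}$ to each configuration $X=(x_1,\dots,x_N)$, and

$$
H=H_0+|U_2|\sum_{i<j}\delta_{x_ix_j}T_{ij},\qquad H_0=-\sum_i\nabla_i^2+U\sum_{i<j}\delta_{x_ix_j}. \tag{2}
$$

Here $T_{ij}=1-\mathbf S_i\cdot\mathbf S_j$ equals $0,2,3$ for pair spin $2,1,0$. Let $p_{ij}$ project onto pair spin less than 2, and let $\sigma_{ij}$ exchange the two spins. Then

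$$
2p_{ij}\le T_{ij}\le3p_{ij},\qquad \|(1-\sigma_{ij})u\|\le2\|p_{ij}u\|,\qquad \sum_{i<j}T_{ij}=\tfrac12(N-S)(N+S+1), \tag{3}
$$

where $S$ is the total spin.

By the Perron-Frobenius theorem, $H_0$ has a unique normalized positive ground state $\psi$ among all scalar functions of $X$, and $\psi$ is symmetric. This remains true in an external potential, so scalar trial functions need not be symmetrized. The energy $E_0$ of $\psi$ is also the ground-state energy of $H$. We write $K=H_0-E_0\ge0$.

For a scalar function $g$, let $\langle O\rangle_g=\langle g,Og\rangle/\|g\|^2$, and let $P_g$ be the probability proportional to $g^2$. For any $h>0$ and $\Phi=hf$, summation by parts gives

$$
\langle\Phi,(H-E_0)\Phi\rangle=\mathcal E_h(f)+\sum_X\frac{(Kh)(X)}{h(X)}\|\Phi(X)\|^2, \tag{4}
$$

$$
\mathcal E_h(f)=\sum_{\{X,X'\}}h(X)h(X')\|f(X)-f(X')\|^2+|U_2|\sum_Xh(X)^2\sum_{i<j}\delta_{x_ix_j}\langle f(X),T_{ij}f(X)\rangle .
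$$

The first sum runs over unordered pairs of configurations that differ by one hop. For scalar $f$, the same identity holds for $K$ with the spin term omitted.

We call $h$ *admissible* if $h>0$ and $|Kh|\le h$ pointwise. The ground state is admissible. We will need other admissible functions in Sec. IV.

### A. Density bounds

**Lemma 1.** If $0\le w_x\le\lambda$ for all $x$, then

$$
\sum_xw_xn_x\le K+(1+\rho+\lambda/U)\sum_xw_x. \tag{5}
$$

If $N_B$ counts the atoms in a cube $B$ of side $\ell$, with $C\le\ell<L$, then

$$
c\,\ell^d\le K+CN_B. \tag{6}
$$

*Proof.* Let $E_w(N)$ and $\bar n_x$ be the ground-state energy and density of $H_w=H_0-\sum w_xn_x$. Adding an atom in the uniform orbital gives $E_w(N)\le E_w(N-1)+U\rho$. Removing an atom from site $x$ of the ground state gives a trial state for $N-1$ atoms, so $\langle a_x^\dagger[H_w,a_x]\rangle\ge-U\rho\,\bar n_x$. Evaluating the commutator,

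$$
U\langle n_x(n_x-1)\rangle\le(U\rho+\lambda)\bar n_x+\sum_{y\sim x}\big(\langle a_x^\dagger a_y\rangle-\bar n_x\big).
$$

At a site of maximal density the last sum is nonpositive. Since $\langle n_x^2\rangle\ge\bar n_x^2$, we find $\max\bar n_x\le1+\rho+\lambda/U$. Equation (5) follows from $H_w\ge E_w\ge E_0-\sum w_x\bar n_x$.

For Eq. (6) we use a general fact. If the one-body and two-body terms of a Hamiltonian are nonnegative, then $E(N)/N$ is nondecreasing. Indeed, the $N+1$ Hamiltonians obtained by omitting one of $N+1$ atoms sum to at most $N$ times the full Hamiltonian.

We first show that $E_0/N\ge e_*$ for a constant $e_*>0$. Divide $\Lambda$ into boxes with sides between $\ell_1$ and $2\ell_1$, where $\ell_1$ is a fixed integer with $\ell_1^d\ge2/\rho$. Drop the nonnegative kinetic terms between boxes. There are at most $N/2$ boxes, so at least $N/2$ atoms share their box with another atom. The two-atom energy in a box is at least some $e_2>0$, because only a constant function has no kinetic energy, and a constant has positive interaction energy. By the general fact, a box with $m\ge2$ atoms has energy at least $me_2/2$. We may therefore take $e_*=e_2/4$.

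Now let $E'(N)$ and $\bar n_x$ refer to $H'=H_0+(e_*/3)N_B$. The general fact gives $E'(N+1)-E'(N)\ge E'(N)/N\ge e_*$. Add an atom in the lowest sine orbital of $B$, which has kinetic energy at most $d\pi^2/\ell^2$ and density at most $2^d\ell^{-d}$. This gives

$$
e_*\le \frac{d\pi^2}{\ell^2}+\frac{e_*}{3}+\frac{2^dU}{\ell^{d}}\sum_{x\in B}\bar n_x .
$$

Thus $\sum_B\bar n_x\ge c\ell^d$ for large $\ell$, and $H'\ge E'(N)\ge E_0+(e_*/3)\sum_B\bar n_x$ proves Eq. (6). ∎

**Lemma 2.** For admissible $h$, every site $z$ and every integer $r\ge0$,

$$
\langle e^{2n_z}\rangle_h\le C,\qquad P_h(\text{no atom at distance}<r\text{ from }z)\le Ce^{-cr^{d+1}}. \tag{7}
$$

*Proof.* Let $g=h\exp\sum_i\varphi(x_i)$, where $\varphi$ changes by at most 1 across each bond. Equation (4), together with $2g(X)g(X')\le g(X)^2+g(X')^2$, gives

$$
\langle K\rangle_g\le1+\sum_xw_x\langle n_x\rangle_g,\qquad w_x=\sum_{y\sim x}[\cosh(\varphi_x-\varphi_y)-1].
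$$

Applying Eq. (5) to $2w$ and absorbing $\frac12\langle K\rangle_g$, we obtain

$$
\langle K\rangle_g\le2+C\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2. \tag{8}
$$

First take $\varphi_x=\theta\delta_{xz}$ with $0\le\theta\le1$. Equations (5) and (8) give $\partial_\theta\ln\|g\|^2=2\langle n_z\rangle_g\le C$. Integrating over $\theta$ proves the first bound.

For the second, it suffices to treat large $r\le L/2$. Take $\varphi_x=-\theta\max(r-|x-z|,0)$ and $B=\{x:|x-z|\le r/2\}$. Equation (8) gives $\langle K\rangle_g\le2+C\theta^2r^d$. For $\theta$ below a small constant $\theta_0$, Eq. (6) then forces $\langle N_B\rangle_g\ge cr^d$. Hence

$$
\partial_\theta\ln\|g\|^2\le-r\langle N_B\rangle_g\le-cr^{d+1}.
$$

On the event in Eq. (7) we have $g=h$. Its probability is therefore at most $\|g\|^2/\|h\|^2$ at $\theta=\theta_0$. ∎

### B. Displacement of one atom

Let $X^{i,a}$ be the configuration $X$ with atom $i$ displaced by $a\in\mathbb Z^d$.

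**Lemma 3.** For admissible $h$ and every $s>0$,

$$
\Big\langle\big[h(X)/h(X^{i,a})\big]^{2s}\Big\rangle_h\le C_s^{|a|}. \tag{9}
$$

*Proof.* Take $i=1$ and $\|h\|=1$. Define

$$
h_a(X)=h(X^{1,a}),\qquad g=h_a^{1+s}h^{-s},\qquad I(a)=\|g\|^2 .
$$

The left side of Eq. (9) is $I(-a)$, and $I(0)=1$.

We first bound the energy of $g$. Write $K=\mathcal V-A$, where $\mathcal V$ is diagonal and $A$ sums a function over the configurations one hop away. Let $\nu(X)$ count the other atoms on the site of atom 1. Displacing this atom commutes with $A$ and lowers $\mathcal V$ by at most $U\nu$. Therefore

$$
Ah/h\le\mathcal V+1,\qquad Ah_a/h_a\ge\mathcal V-U\nu-1 .
$$

Apply Bernoulli's inequality $u^{1+s}v^{-s}\ge(1+s)u-sv$ to each term of $Ag/g$. This gives $Ag/g\ge(1+s)Ah_a/h_a-sAh/h$. The extensive term $\mathcal V$ then cancels in $Kg$, leaving the pointwise bound

$$
Kg\le[(1+s)U\nu+1+2s]\,g. \tag{10}
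$$

To control $\nu$, drop the nonnegative terms of $H_0$ that involve atom 1. At fixed $x_1$, apply Eq. (5) to the other $N-1$ atoms, and use $E_0(N)\le E_0(N-1)+U\rho$. The result is $\lambda\nu\le K+C_\lambda$ for every $\lambda>0$. With $\lambda=2(1+s)U$, Eq. (10) yields

$$
\langle K\rangle_g\le C_s, \tag{11}
$$

independently of $a$ and $N$.

Next let $e$ be a unit lattice vector. In Eq. (4) for $g$, keep only the hops from $X$ to $X'=X^{1,e}$. With primes denoting values at $X'$,

$$
\sum_Xhh'\Big(\frac gh-\frac{g'}{h'}\Big)^2\ge\sum_Xg^2\,\frac{h'}{h}-2\|g\|^2 .
$$

It follows that $\langle h_e/h\rangle_g\le\langle K\rangle_g+3\le C_s$. A shift of the summation variable and Jensen's inequality now give

$$
I(a-e)=I(a)\big\langle(h_e/h)^{-2s}\big\rangle_g\ge I(a)\,\langle h_e/h\rangle_g^{-2s}.
$$

Thus $I(a)\le C_sI(a-e)$. Iterating along at most $d|a|$ steps proves Eq. (9). ∎

## III. Super-exchange at arbitrary coupling

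Two spins interact once their atoms occupy the same site. By Lemma 3, bringing together atoms a distance $r$ apart costs a factor at most exponential in $r$. By Lemma 2, empty regions of size $r$ are rarer than any exponential. We now combine these two facts.

### A. Exchange couplings

Given $X$, let $i(z)$ be the atom nearest to site $z$, with ties resolved in favor of the smallest label. Give each bond $b=(z,z')$ a fixed orientation, and define

$$
p_b=p_{i(z)i(z')},\qquad r_b=1+\max\big(|x_{i(z)}-z|,\,|x_{i(z')}-z'|\big),
$$

with $p_b=0$ if $i(z)=i(z')$.

Move atom $i(z)$ to the site of atom $i(z')$ along a shortest lattice path, chosen by a fixed rule. This produces configurations $X^0=X,X^1,\dots,X^m$ with $m\le2dr_b$. For admissible $h$, set

$$
\Gamma_b=\max_{0\le l\le m}\frac{h(X)}{h(X^l)},\qquad R_b(X)=r_b^{2d+3}\,\Gamma_b^2 .
$$

**Lemma 4.** For every $\Phi$ and every $q\ge1$,

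$$
\sum_X\sum_b\frac{\|p_b\Phi(X)\|^2}{R_b(X)}\le C\,\mathcal E_h(\Phi/h), \tag{12}
$$

$$
\Big\langle\sum_bR_b^q\Big\rangle_h\le C_qV. \tag{13}
$$

*Proof.* Let $f=\Phi/h$, $i=i(z)$ and $j=i(z')\ne i$. Telescoping along the path and using the Cauchy-Schwarz inequality,

$$
\|p_b\Phi(X)\|^2\le(m+1)\Gamma_b^2\Big[\sum_{l<m}h(X^l)h(X^{l+1})\|f(X^l)-f(X^{l+1})\|^2+h(X^m)^2\|p_{ij}f(X^m)\|^2\Big].
$$

Atoms $i$ and $j$ coincide in $X^m$, so each term in the bracket is at most a constant times a term of $\mathcal E_h(f)$.

A given term of $\mathcal E_h$ arises from at most $Cr^{2d}$ pairs $(X,b)$ with $r_b=r$. Indeed, the term identifies the moving atom up to two choices. The pair $(X,b)$ is then fixed by $b$ and by the starting site of that atom, both of which lie within distance $Cr$ of its current position. After division by $R_b$, the total coefficient of each term is at most $C\sum_rr^{2d}\,r\,r^{-2d-3}<\infty$. This proves Eq. (12).

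If $r_b=r$, one end of $b$ has no atom at distance less than $r-1$. Moreover,

$$
\sum_{b:\,r_b=r}\Gamma_b^{4q}\le Cr^d\sum_i\sum_{|a|\le2r}\big[h(X)/h(X^{i,a})\big]^{4q},
$$

and the mean of the right side is at most $C_q^rV$ by Lemma 3. Lemma 2 and the Cauchy-Schwarz inequality give

$$
\Big\langle\sum_bR_b^q\Big\rangle_h\le CV\sum_{r\ge1}r^{(2d+3)q}\,C_q^{\,r}\,e^{-c(r-1)^{d+1}} .
$$

The series converges in every dimension. ∎

For $h=\psi$, Eqs. (4) and (12) give the operator inequality

$$
H-E_0\ge c\sum_{b:\,i(z)\ne i(z')}\frac{1-\mathbf S_{i(z)}\cdot\mathbf S_{i(z')}}{R_b(X)} . \tag{14}
$$

This is a counterpart of the super-exchange Hamiltonian that holds in both phases.

### B. Distant pairs

Let $u=\Phi(X)$ for a bosonic state, and let $B$ be a cube of side $\ell\le L$. Define

$$
\kappa(z,b)=[1+\mathrm{dist}(z,b)]^{1-d},\qquad G_B(z)=\sum_{b\subset B}\kappa(z,b)\,\|p_bu\| .
$$

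**Lemma 5.** If atoms $i$ and $j$ occupy different sites of $B$, then

$$
\|p_{ij}u\|\le C\,[G_B(x_i)+G_B(x_j)]. \tag{15}
$$

*Proof.* For distinct labels $i_0,\dots,i_m$, the permutation $\tau=\sigma_{i_1i_2}\cdots\sigma_{i_{m-1}i_m}$ fixes $i_0$ and carries $i_m$ to $i_1$. Since each factor is unitary, Eq. (3) gives

$$
\|p_{i_0i_m}u\|=\|p_{i_0i_1}\tau u\|\le\|p_{i_0i_1}u\|+\|(\tau-1)u\|\le2\sum_{l<m}\|p_{i_li_{l+1}}u\|. \tag{16}
$$

Bose symmetry makes $u$ invariant under the exchange of atoms on the same site, so we may assume $i=i(x_i)$ and $j=i(x_j)$. A lattice path from $x_i$ to $x_j$ defines a sequence of labels $i(z)$. Erasing its loops and applying Eq. (16), we find $\|p_{ij}u\|\le2\sum_{b\in\text{path}}\|p_bu\|$.

Choose the path to pass through a site $w\in B$. Take each leg monotone in every coordinate and within a bounded distance of a straight segment. If the leg from $z$ to $w$ uses a bond at distance $r$ from $z$, then $w$ lies in a tube of length $C\ell$ and radius $C\ell/(1+r)$. This tube contains at most $C\ell^d(1+r)^{1-d}$ sites. Averaging over $w$ proves Eq. (15). ∎

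## IV. Spin gap

Let $\Delta_M$ be the lowest excitation energy among states of total spin $S\le N-M$.

**Theorem 1.** In every dimension,

$$
\Delta_M\ge ct\,\min\Big(\frac M{L^2},1\Big)\quad(1\le M\le N),\qquad \Delta_M\le Ct\,\frac M{L^2}\quad(1\le M\le N/8). \tag{17}
$$

In particular, the magnon mass defined by $\Delta_1=(2\pi/L)^2/2m^*$ obeys $c\le tm^*\le C$, uniformly in $L$ and across the phase boundary. For $d\le2$ we have $N\le\rho L^2$, so the lower bound becomes $H-E_0\ge ct(N-S)/L^2$ on the whole Hilbert space. This extends the Heisenberg inequality of Ref. [12] to itinerant bosons.

### A. Lower bound

Let $\Phi$ be a normalized eigenstate with spin $S\le N-M$ and excitation energy at most $\epsilon$, where $0<\epsilon\le1$. It suffices to show that $\epsilon\ge cM/L^2$.

Equation (14) alone is not enough, because $\Phi$ might concentrate on rare configurations with weak couplings. We therefore adapt $h$ to $\Phi$. Let $F(X)=\|\Phi(X)\|$. Taking the inner product of the eigenvalue equation with $\Phi(X)$ and using $T_{ij}\ge0$ gives $KF\le\epsilon F$ wherever $F>0$. Where $F=0$ this inequality is immediate. Define

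$$
h=2\epsilon\,(K+\epsilon)^{-1}F. \tag{18}
$$

The resolvent has positive matrix elements and norm $1/\epsilon$. Hence $h>0$, $h\ge F$ and $\|h\|\le2$. Since $Kh=2\epsilon F-\epsilon h$, we also have $|Kh|\le\epsilon h$. Thus $h$ is admissible, and Eq. (4) gives

$$
\mathcal E_h(\Phi/h)\le2\epsilon. \tag{19}
$$

Call $X$ *typical* if $\sum_bR_b^{d+1}+\sum_zn_z^{d+1}\le C_0V$. By Eqs. (7) and (13) and Markov's inequality, a large constant $C_0$ makes the $P_h$ probability of atypical configurations at most $1/8$. As $F\le h$ and $\|h\|^2\le4$, typical configurations carry at least half of $\|\Phi\|^2$.

The sum of $\kappa^{(d+1)/d}$ over either argument is at most $CL^{1/d}$. For typical $X$, Hölder's inequality therefore gives

$$
\sum_b\kappa(z,b)R_b\le CL,\qquad\sum_z\kappa(z,b)n_z\le CL
$$

for every $z$ and every $b$, respectively. With $u=\Phi(X)$ and $B=\Lambda$, the Cauchy-Schwarz inequality yields

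$$
\sum_zn_zG_\Lambda(z)^2\le CL\sum_{z,b}n_z\kappa(z,b)\frac{\|p_bu\|^2}{R_b}\le CL^2\sum_b\frac{\|p_bu\|^2}{R_b}.
$$

The total spin acts only on spin indices, so $u$ has spin $S$ for each $X$. Equations (3) and (15) now give

$$
\tfrac12NM\|u\|^2\le3\sum_{i<j}\|p_{ij}u\|^2\le CNL^2\sum_b\frac{\|p_bu\|^2}{R_b}+3\sum_{i<j}\delta_{x_ix_j}\|p_{ij}u\|^2 .
$$

Sum this over typical $X$. The first term on the right is controlled by Eq. (12), and the second by the on-site part of $\mathcal E_h$. Using Eq. (19), we obtain $NM/4\le CNL^2\epsilon$, as required. ∎

### B. Upper bound

Let $\rho_k=\sum_ie^{-ik\cdot x_i}$. Parseval's identity and Eq. (7) give $\sum_k\langle|\rho_k|^2\rangle_\psi\le CN^2$. Hence some nonzero allowed momentum along a lattice axis, with $|k|\le C/L$, satisfies $\langle|\rho_k|^2\rangle_\psi\le N^2/2$.

Let $\chi$ be a spin-1 coherent state with polar angle $\vartheta\le\pi/2$, chosen so that $\mu\equiv N(1-\cos\vartheta)=8M$. Consider the spiral

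$$
\Phi(X)=\psi(X)\bigotimes_ie^{ik\cdot x_i(1-S_i^z)}\chi .
$$

Atoms on the same site have parallel spins, so the on-site part of $\mathcal E_\psi$ vanishes. We have $(1-S^z)^2\le2(1-S^z)$ and $\sum_X\psi(X)\psi(X^{i,e})\le1$. The excitation energy is therefore at most $2\mu k^2$.

Let $Y=N-S$. From Eq. (3),

$$
2N\langle Y\rangle\ge2\sum_{i<j}\langle T_{ij}\rangle=\sin^2\vartheta\,\big(N^2-\langle|\rho_k|^2\rangle_\psi\big)\ge N\mu/2 ,
$$

so $\langle Y\rangle\ge\mu/4=2M$. Also $0\le Y\le N-S^z_{\rm tot}$. The last operator commutes with $Y$ and is binomially distributed with mean $\mu$, so $\langle Y^2\rangle\le\mu^2+\mu$. By the Paley-Zygmund inequality, $Y\ge M$ with probability at least $1/72$. Thus $\Delta_M\le144\mu k^2\le CM/L^2$. ∎

## V. Excitations

We now turn to the response of the polarized ground state $|\Psi_0\rangle$, in which all atoms have $m=1$. The normalized states

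$$
|k,m\rangle=N^{-1/2}\sum_xe^{ik\cdot x}a_{xm}^\dagger a_{x1}|\Psi_0\rangle
$$

probe the magnon for $m=0$ and the quadrupolar mode for $m=-1$. Let $Z_m(k,\omega)$ be their spectral weight at excitation energies up to $\omega$.

Both modes are controlled by one estimate. Let $\Phi=\psi f$ be the projection of $|k,m\rangle$ onto these energies, and abbreviate $Z=Z_m(k,\omega)$. Then $\|\Phi\|^2=Z$ and $\mathcal E_\psi(f)\le\omega Z$. Let $f_i$ be the component of $f$ with atom $i$ in level $m$ and all other atoms in level 1.

For $1\le\ell\le L/2$, we sum over the $V$ translates of a cube of side $\ell$ and write

$$
\overline{O_B}=N^{-1/2}\ell^{-d}\Big\langle\sum_BO_B\Big\rangle_\psi .
$$

Since $Z=\langle k,m|\Phi\rangle$ and each atom lies in $\ell^d$ cubes,

$$
Z=\overline{\sum_{i\in B}e^{-ik\cdot x_i}f_i}. \tag{20}
$$

Form $G_B$ from $u=f(X)$, and put $\Xi_b=\sum_{\mathrm{dist}(z,b)\le\ell}n_z\kappa(z,b)$. Equation (7) and Minkowski's inequality give $\langle\Xi_b^4\rangle_\psi\le C\ell^4$. By Eq. (13), it follows that $\langle\sum_bR_b\Xi_b^2\rangle_\psi\le CV\ell^2$. Equation (12) and the Cauchy-Schwarz inequality then yield

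$$
\overline{\sum_{i\in B}G_B(x_i)}\le N^{-1/2}\Big\langle\sum_b\|p_bf\|\,\Xi_b\Big\rangle_\psi\le C\ell\sqrt{\omega Z}. \tag{21}
$$

### A. Magnon

By a thermodynamic limit we mean a sequence $L\to\infty$ along which $\langle n_0n_z\rangle_\psi$ converges for every $z$. By Eq. (7), every sequence has such a subsequence. The allowed momenta are taken to converge to a given $k\ne0$.

**Theorem 2.** In every thermodynamic limit and for every $\delta>0$,

$$
\limsup_{k\to0}\,\limsup_{L\to\infty}Z_0(k,\delta tk^2)\le C\delta. \tag{22}
$$

In addition, $1-Z_0(k,tk^2/\delta)\le\delta$ for every $L$ and $k\ne0$.

At long wavelengths, all but a fraction $O(\delta)$ of the weight thus lies between $\delta tk^2$ and $tk^2/\delta$. In this sense the spin dynamics has exponent 2 in the superfluid, in the insulator and on the boundary between them.

*Proof.* The second statement follows from the known sum rule [6,7]. By Eq. (4), the mean excitation energy of $|k,0\rangle$ is at most $k^2$, and Markov's inequality applies.

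For the first, note that in this sector $|f_i-f_j|=\sqrt2\,\|p_{ij}f\|$, and that $f_i=f_j$ if $x_i=x_j$. Let $f_B$ be the mean of $f_i$ over the atoms in $B$, and let $\rho_B(k)=\sum_{i\in B}e^{-ik\cdot x_i}$. Write $f_i=f_B+(f_i-f_B)$. Using $|\rho_B|\le N_B$ for the first part and Lemma 5 for the second,

$$
\Big|\sum_{i\in B}e^{-ik\cdot x_i}f_i\Big|\le|\rho_B(k)|^{1/2}\Big(\sum_{i\in B}|f_i|^2\Big)^{1/2}+C\sum_{i\in B}G_B(x_i).
$$

Insert this in Eq. (20). The Cauchy-Schwarz inequality and Eq. (21) give the finite-volume bound

$$
Z_0(k,\omega)\le C[\ell^2\omega+\eta_\ell(k)],\qquad\eta_\ell(k)^2=\ell^{-2d}\langle|\rho_B(k)|^2\rangle_\psi. \tag{23}
$$

The limiting density correlation is positive definite, so it is the Fourier transform of a finite positive measure $\mathcal S(dq)$. As $L\to\infty$,

$$
\eta_\ell(k)^2\to\int|D_\ell(q-k)|^2\,\mathcal S(dq),\qquad D_\ell(q)=\ell^{-d}\sum_{z\in B}e^{iq\cdot z}.
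$$

Let $k_1$ be the component of $k$ with the largest modulus, and choose $\ell=\lceil2\pi/|k_1|\rceil$. As $k\to0$, $D_\ell(q-k)\to0$ for each $q\ne0$. The same holds at $q=0$, because

$$
|D_\ell(k)|\le\frac{|\sin(\ell k_1/2)|}{\ell\,|\sin(k_1/2)|}
$$

and $\ell|k_1|\to2\pi$. The integral therefore tends to zero by dominated convergence. Since $\ell^2k^2\le C$, Eq. (23) proves Eq. (22). ∎

### B. Quadrupolar mode

**Theorem 3.** For every $k$ and every $\omega\ge0$,

$$
Z_{-1}(k,\omega)\le C\big[(\omega/t)^{d/(d+2)}+L^{-d}\big]. \tag{24}
$$

*Proof.* We may assume $\omega\le1$. Let $f_{ij}$ be the component of $f$ with atoms $i$ and $j$ in level 0. In the basis $|{-1},1\rangle,|0,0\rangle,|1,{-1}\rangle$, the state of pair spin 2 is proportional to $(1,2,1)$. The vector $(2,-1,0)$ is orthogonal to it, so

$$
|2f_i-f_{ij}|\le\sqrt5\,\|p_{ij}f\| .
$$

If $N_B\ge2$, sum this over ordered pairs in $B$ and divide by $N_B-1$. Use Lemma 5 for $\|p_{ij}f\|$ when the atoms are on different sites, and the Cauchy-Schwarz inequality for the other terms. We find

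$$
\sum_{i\in B}|f_i|\le C\,W_B^{1/2}+C\sum_{i\in B}G_B(x_i),
$$

$$
W_B=\sum_{i\in B}|f_i|^2+\sum_{i<j\in B}\big(|f_{ij}|^2+\delta_{x_ix_j}\|p_{ij}f\|^2\big).
$$

This also holds trivially for $N_B\le1$.

We have $\langle\sum_BW_B\rangle_\psi\le\ell^d(Z+C\omega Z)$, and hence $\overline{W_B^{1/2}}\le C\ell^{-d/2}\sqrt Z$. Equations (20) and (21) give $Z\le C(\ell^{-d}+\ell^2\omega)$. The choice $\ell=\lfloor\min(\omega^{-1/(d+2)},L/2)\rfloor$ proves Eq. (24). ∎

The quadrupolar mode has the same quantum numbers as two magnons, so the natural statement concerns its weight and not a strict gap. By Eq. (24), at least half of this weight lies above a fixed frequency $ct$ in large systems, even at $k=0$ on the phase boundary. The closing of the quadrupolar gap reported in Ref. [4] is therefore not shared by the exact response.

## VI. Experimental implications

Magnon interferometry [2] imprints a spin wave of known wave vector and records its evolution, which is governed by $Z_0$ at small amplitude. Theorem 2 implies that the characteristic frequency at long wavelengths remains of order $k^2$ as the lattice depth is tuned through the transition. Critical density fluctuations can change the prefactor, but they cannot drive it to zero.

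Spectroscopy that transfers atoms from $m=1$ to $m=-1$ probes $Z_{-1}$. Theorem 3 excludes a collapse of this line to zero frequency at the transition. Both statements concern the homogeneous model (1) at zero temperature, without dipolar or Zeeman terms.

## VII. Conclusions and outlook

We have proved that the ferromagnetic spin-1 Bose-Hubbard model has a spin gap of order $1/L^2$ and magnon frequencies of order $k^2$ at every coupling and filling, in every dimension. The quadratic scaling obtained in Ref. [4] for the deep Mott insulator thus holds throughout the ferromagnetic phase diagram. The quadrupolar response keeps a nonzero frequency scale at the transition. The proofs do not use any knowledge of which phase the system is in.

Several questions remain open. Our constants are far from optimal and do not reproduce the strong-coupling dependence $m^*\sim U_0/t^2$. Theorem 2 locates the magnon weight but does not show that it forms a single sharp line. For $d\ge3$, the two bounds of Theorem 1 match only up to $M$ of order $L^2$, although we expect the linear law to continue. Finally, the method relies on the positivity of the spin term in Eq. (2), so antiferromagnetic interactions will require a different approach.
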